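\documentclass[a4paper]{amsart}

\usepackage{amsthm,amssymb,enumerate}
\def\bnu{\boldsymbol{\eta}}
\def\bpi{\boldsymbol{\pi}}
\def\meas{\boldsymbol{m}}
\def\Ct{\operatorname{Ct}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\ep{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\title{An elementary proof of the plan formula for $AM$-modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio proved that the
$AM$-modulus of any family of measures on a locally compact Polish space
is the infimum of the $1$-plan contents of its $\F_\sigma$ supersets.
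We give a short self-contained proof. It needs no preliminary reduction
to continuous admissible sequences and no separation or minimax theorem.
The argument also extends the formula to all Polish spaces with a finite
reference measure.
\end{abstract}

\maketitle

\section{Introduction}

Moduli of curve families go back to Ahlfors and Beurling \cite{AB}, and
moduli of families of measures to Fuglede \cite{Fug}. A modulus measures
a family by means of functions on the underlying space. One can instead
use \textit{plans}, that is, measures on the family itself. For
$1<p<\infty$, Ambrosio, Di Marino and Savar\'e \cite{ADS} proved that the
two methods are dual to each other on Souslin families.

For $p=1$ there is a second natural modulus, the $AM$-modulus of Martio
\cite{M1}, which is adapted to $BV$ functions; see \cite{APS} for recent
results. Its relation to the $1$-plan content $\Ct$ was found by
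Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio. Their main result
\cite[Theorem 7.1]{HKMM} states that every family $\E$ of finite measures
on a locally compact Polish space $X$ satisfies
\begin{equation}\label{main}
\Ct(\E)\le AM(\E)=\inf\{\Ct(\G)\colon \G\supset\E,\ \G\text{ is }\F_\sigma\},
\end{equation}
where measures carry the weak* topology $\tau_0$ of $C_0(X)^*$. Our aim
is to give a simpler proof.

The proof in \cite{HKMM} has three main ingredients. First, every
admissible sequence is rebuilt into a continuous one (Theorem 4.8 there).
Second, modulus and content are identified on compact families by
Hahn--Banach separation, following \cite{ADS} (Theorem 6.3). Third, both
set functions are shown to be continuous along increasing sequences of
compact families (Theorem 5.3 and Proposition 6.5). For families of
curves, versions of the second step have been derived from minimax
theorems, see \cite[Section 3]{DEKS}, \cite[Proposition 3.20]{AILP} and
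\cite[Section 5]{ES}.

We replace all three ingredients by the two lemmas of
Section~\ref{s:lemmas}. The first one starts, as \cite{HKMM} does, from
continuous minorants of an admissible sequence with summable errors.
However, we do not restore their admissibility. By the device of
Fuglede's lemma \cite{Fug}, the measures for which it fails lie in an
$\F_\sigma$ set of small content, and we just add this set to $\G$. The
second lemma produces an admissible function for a compact family as a
finite convex combination, with weights read off from the minimizer of a
sum of squares. Such sums are a classical tool for the minimax theorem,
see Brown and von Neumann \cite{BN}; Korman, McCann and Seis \cite{KMS}
use a quadratic penalty to prove linear programming duality. Apart from
basic measure theory, the proof relies only on weak* compactness of
bounded sets of measures.

In Section~\ref{s:main} we deduce \eqref{main} by exhausting $\G$ with
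compact families, as in \cite{HKMM}. We close by showing that, for a
finite reference measure, local compactness can be dropped.

\section{Moduli and plans}\label{s:prelim}

Until Theorem~\ref{t:polish}, $X$ is a locally compact Polish space and
$\meas$ is a positive Radon measure on $X$, possibly infinite. Recall
that $\meas$ is $\sigma$-finite and outer regular. We write
$\pair{\mu}{f}=\int_X f\,d\mu$. The set $\M^+(X)$ of finite positive
Borel measures carries the weakest topology $\tau_0$ in which
$\mu\mapsto\pair{\mu}{f}$ is continuous for all $f\in C_0(X)$. The symbol
$C_c^+(X)$ denotes the nonnegative continuous functions with compact
support. The definitions below are those used in \cite{HKMM}.

\begin{definition}
Let $\E\subset\M^+(X)$. A lower semicontinuous (lsc) function
$\rho\colon X\to[0,\infty]$ is \textit{admissible} for $\E$ if
$\pair{\mu}{\rho}\ge1$ for all $\mu\in\E$. A sequence of lsc functions
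$\rho_j\colon X\to[0,\infty]$ is \textit{admissible} for $\E$ if
$\liminf_j\pair{\mu}{\rho_j}\ge1$ for all $\mu\in\E$. With
$\inf\emptyset=\infty$, put
$$
AM(\E)=\inf\Bigl\{\liminf_j\pair{\meas}{\rho_j}\colon
(\rho_j)_j\text{ is admissible for }\E\Bigr\}.
$$
\end{definition}

\begin{definition}
A \textit{plan} is a finite positive Borel measure $\bnu$ on $\M^+(X)$.
Its \textit{barycenter} is the Borel measure
$\bnu^\#(E)=\int\mu(E)\,d\bnu(\mu)$ on $X$. The \textit{content} of
$\E\subset\M^+(X)$ is
$$
\Ct(\E)=\sup\{\bnu^*(\E)\colon \bnu\text{ is a plan},\ \bnu^\#\le\meas\},
$$
where $\bnu^*$ is the outer measure of $\bnu$. (The condition
$\bnu^\#\le\meas$ says exactly that $\bnu^\#\ll\meas$ with density at
most $1$.) Clearly $\Ct$ is monotone.
\end{definition}

We shall use three standard facts.

\begin{enumerate}[(a)]
\item Every lsc function $\rho\colon X\to[0,\infty]$ is the limit of an
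increasing sequence from $C_c^+(X)$. Hence $\mu\mapsto\pair{\mu}{\rho}$
is a supremum of countably many continuous functions, and the set
$\{\mu\colon\pair{\mu}{\rho}>1\}$ is both open and $\F_\sigma$.
\item If $\nu$ is a Borel measure and $\pair{\nu}{f}\le\pair{\meas}{f}$
for all $f\in C_c^+(X)$, then $\nu\le\meas$. Indeed, (a) gives the
inequality on open sets, and $\meas$ is outer regular.
\item (Riesz, Banach--Alaoglu.) The sets
$\{\mu\in\M^+(X)\colon\mu(X)\le j\}$, $j<\infty$, are compact. So is the
set $P(K)$ of Radon probability measures on a compact Hausdorff space
$K$, in the weak* topology of $C(K)^*$.
\end{enumerate}

By (a) and Dynkin's lemma, $\mu\mapsto\mu(E)$ is Borel for every Borel
set $E\subset X$. Thus $\bnu^\#$ is well defined, and
$\pair{\bnu^\#}{f}=\int\pair{\mu}{f}\,d\bnu(\mu)$ for all Borel $f\ge0$.

\section{Envelopes and compact families}\label{s:lemmas}

\begin{lemma}\label{l:envelope}
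Let $\E\subset\M^+(X)$ and $AM(\E)<c<\infty$. Then $\E$ is contained in
an $\F_\sigma$ set $\G$ with $\Ct(\G)\le c$.
\end{lemma}

\begin{proof}
Take an admissible sequence witnessing $AM(\E)<c$, pass to a subsequence
and multiply it by a constant slightly larger than $1$. We get $\ep>0$
and lsc functions $\rho_j\ge0$ such that
$$
\pair{\meas}{\rho_j}\le c-\ep\quad(j\ge1),\qquad
\liminf_j\pair{\mu}{\rho_j}>1\quad(\mu\in\E).
$$
By (a) we can write $\rho_j=f_j+r_j$, where $f_j\in C_c^+(X)$,
$r_j\ge0$ and $\pair{\meas}{r_j}\le2^{-j}\ep$. Each $r_j$ is lsc, hence
so is $r=\sum_jr_j$. Put
$$
\U=\{\mu\colon\pair{\mu}{r}>1\},\qquad
\F_k=\bigcap_{j\ge k}\{\mu\colon\pair{\mu}{f_j}\ge1\},\qquad
\G=\U\cup\bigcup_k\F_k.
$$
The sets $\F_k$ are closed, so $\G$ is $\F_\sigma$ by (a). If
$\mu\in\E\setminus\U$, then $\sum_j\pair{\mu}{r_j}\le1$, so
$\pair{\mu}{r_j}\to0$ and $\liminf_j\pair{\mu}{f_j}>1$. Thus
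$\E\subset\G$. Finally, let $\bnu$ be a plan with $\bnu^\#\le\meas$. As
the sets $\F_k$ increase, Chebyshev's inequality gives
\[
\bnu(\G)\le\bnu(\U)+\sup_k\bnu(\F_k)
\le\pair{\bnu^\#}{r}+\sup_k\pair{\bnu^\#}{f_k}\le\ep+(c-\ep)=c.
\qedhere
\]
\end{proof}

\begin{lemma}\label{l:compact}
Let $\K\subset\M^+(X)$ be compact and $\Ct(\K)<c<\infty$. Then $\K$ has
an admissible function $\rho\in C_c^+(X)$ with $\pair{\meas}{\rho}<c$.
\end{lemma}

\begin{proof}
If $\K=\emptyset$, take $\rho=0$. Otherwise, let $\bnu\in P(\K)$. The
plan $c\bnu$ gives $\K$ a mass larger than $\Ct(\K)$, so
$c\bnu^\#\not\le\meas$. By (b) there is $f\in C_c^+(X)$ with
$\pair{\meas}{f}<c\pair{\bnu^\#}{f}$, and after rescaling $f$ we have
$$
\pair{\meas}{f}<c,\qquad \pair{\bnu^\#}{f}>1.
$$
For fixed $f$, the quantity
$\pair{\bnu^\#}{f}=\int_{\K}\pair{\mu}{f}\,d\bnu(\mu)$ is a continuous
affine function of $\bnu$. Since $P(\K)$ is compact, there are therefore
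$f_1,\dots,f_n\in C_c^+(X)$ with $\pair{\meas}{f_i}<c$ such that for each
$\bnu\in P(\K)$ at least one of the numbers
$$
e_i(\bnu)=\pair{\bnu^\#}{f_i}-1
$$
is positive. Let $\bpi$ minimize the continuous function
$\Phi=\frac12\sum_i(e_i^+)^2$ on $P(\K)$, where $e_i^+=\max\{e_i,0\}$.
The numbers $a_i=e_i^+(\bpi)\ge0$ are not all zero, and
$a_ie_i(\bpi)=a_i^2$. For any $\mu\in\K$, minimality gives
\begin{align*}
0\le\frac{d}{dt}\Big|_{t=0+}\Phi\bigl((1-t)\bpi+t\delta_\mu\bigr)
&=\sum_ia_i\bigl(e_i(\delta_\mu)-e_i(\bpi)\bigr)\\
&=\sum_ia_i\bigl(\pair{\mu}{f_i}-1\bigr)-\sum_ia_i^2.
\end{align*}
Hence the convex combination $\rho=\sum_ia_if_i\big/\sum_ia_i$ is
admissible for $\K$, and $\pair{\meas}{\rho}<c$.
\end{proof}

\begin{rmrk}
In \cite[Remark 6.4]{HKMM} it is noted that the natural attempt to turn
an admissible sequence $(\rho_j)_j$ for a compact family $\K$ into one
admissible function, by covering $\K$, does not work. It does work if one
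covers $P(\K)$ instead. Given $\lambda>1$ and $\bnu\in P(\K)$, Fatou's
lemma and (a) provide $j$ and $f\in C_c^+(X)$ with $f\le\lambda\rho_j$
and $\pair{\bnu^\#}{f}>1$. With these functions $f$, the proof above
shows that a finite convex combination of the functions $\lambda\rho_j$
is admissible for $\K$.
\end{rmrk}

\section{$AM$-modulus in terms of content}\label{s:main}

\begin{thm}[{\cite[Theorem 7.1]{HKMM}}]\label{t:main}
Let $X$ be a locally compact Polish space with a positive Radon measure
$\meas$. Then every $\E\subset\M^+(X)$ satisfies
$$
\Ct(\E)\le AM(\E)=
\inf\{\Ct(\G)\colon\G\supset\E,\ \G\text{ is }\F_\sigma\text{ in }\tau_0\}.
$$
\end{thm}

\begin{proof}
Denote the infimum by $I$. Monotonicity and Lemma~\ref{l:envelope} give
$\Ct(\E)\le I\le AM(\E)$.

Conversely, let $I<c<\infty$. Then $\E$ is covered by closed sets
$\F_1\subset\F_2\subset\cdots$ with $\Ct(\F_j)<c$. The sets
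$\K_j=\{\mu\in\F_j\colon\mu(X)\le j\}$ are compact by (c), so
Lemma~\ref{l:compact} provides functions $\rho_j$ admissible for $\K_j$
with $\pair{\meas}{\rho_j}<c$. Each $\mu\in\E$ belongs to $\K_j$ for all
large $j$. Hence $(\rho_j)_j$ is admissible for $\E$ and $AM(\E)\le c$.
\end{proof}

\begin{rmrk}
The sequence just constructed lies in $C_c^+(X)$. So the fact that $AM$
can be computed from continuous sequences, an ingredient of the proof in
\cite{HKMM}, is here a consequence.
\end{rmrk}

Finally, we combine the two lemmas with the tightness idea of
\cite[Section 3]{ADS} to treat spaces which are not locally compact. Let
$\tau_b$ be the weak* topology that $\M^+(X)$ inherits from $C_b(X)^*$.
We use Prokhorov's theorem: if $X$ is Polish, every $\tau_b$-closed,
uniformly tight subset of $\M^+(X)$ with bounded total masses is
$\tau_b$-compact.

\begin{thm}\label{t:polish}
Let $X$ be any Polish space and $\meas$ a finite positive Borel measure
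on $X$. Then \eqref{main} holds for every $\E\subset\M^+(X)$, with
$\tau_b$ in place of $\tau_0$ throughout.
\end{thm}

\begin{proof}
Facts (a) and (b) hold for $\tau_b$ if $C_c^+(X)$ is replaced by the
nonnegative bounded continuous functions. Hence so do
Lemmas~\ref{l:envelope} and~\ref{l:compact}, with the same proofs. As
before, it remains to show that $AM(\E)\le c$ whenever $\E$ is covered by
closed sets $\F_1\subset\F_2\subset\cdots$ with $\Ct(\F_j)<c<\infty$.

Choose compact sets $L_1\subset L_2\subset\cdots$ in $X$ with
$\meas(X\setminus L_n)\le2^{-n}$. The function
$h=1+\sum_n\chi_{X\setminus L_n}$ is lsc and $\meas$-integrable. The set
$\T_j=\{\mu\colon\pair{\mu}{h}\le j\}$ is closed by (a), and its members
satisfy $\mu(X)\le j$ and $\mu(X\setminus L_n)\le j/n$ for all $n$. So
$\T_j$ is compact. Lemma~\ref{l:compact} gives $\rho_j$ admissible for
$\F_j\cap\T_j$ with $\pair{\meas}{\rho_j}<c$. Then $\rho_j+h/j$ is
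admissible for all of $\F_j$. These functions form an admissible sequence
for $\E$, whence
$AM(\E)\le\liminf_j\pair{\meas}{\rho_j+h/j}\le c$.
\end{proof}

\end{document}
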